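\documentclass[DIV=12,numbers=enddot,leqno]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newenvironment{numpar}[1]{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm. #1} }{\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Einf}{\mathbb E_\infty}
\newcommand{\Env}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\Oo}{\mathcal O}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\qdR}{q\text{-}\mathrm{dR}}
\newcommand{\qHdg}{q\text{-}\mathrm{Hdg}}
\newcommand{\qHab}{q\text{-}\mathcal H\mathrm{dg}}
\newcommand{\cotimes}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
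\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\title{$q$-Hodge complexes, the Habiro ring, and the dilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract. ---}
Wagner has shown that the $q$-Hodge complex of a $q$-Hodge filtration descends to the Habiro ring, and that a smooth scheme $X$ has such a filtration once all primes $p\leq\dim X$ are inverted. We weaken the hypotheses of both results and prove a converse and an optimality statement.

Habiro descent holds for every multiplicative $q$-deformation of the Hodge filtration, without any rational conditions. For a torsion free quasi-regular quotient $A/I$ it holds if and only if, for each $p$, every element of $I$ begins a sequence in $I$ with $x_k\equiv\psi^p(x_{k-1})\bmod p^{2k}$. The Habiro--Hodge complex is then the completion of an explicit ring of rational functions in $q$. The same congruences give functorial Habiro--Hodge complexes for many further rings, of any dimension and with no prime inverted. For general smooth schemes the bound $p\leq\dim X$ is optimal, in every dimension and at every prime.
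\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $A$ is a perfectly covered $\Lambda$-ring, for example $\Z$. In particular, $A$ is torsion free and its Adams operations $\psi^m$ are faithfully flat. We write $\mu:=q-1$, and $\Phi_m$ for the $m$th cyclotomic polynomial in $q$.

\subsection{Habiro descent}

Scholze has asked whether some form of $q$-de Rham cohomology is defined over the Habiro ring $\lim_m\Z[q]^\wedge_{(q^m-1)}$. We start by recalling Wagner's answer.

\begin{numpar}{$q$-deformations and $q$-Hodge filtrations.}
Let $R$ be an animated $A$-algebra. By a \emph{$q$-deformation} for $R$ we mean a filtered module $F^\star$ over $\mu^\star A[q]$ with compatible equivalences
\[
F^0\simeq\qdR_{R/A}\qquad\text{and}\qquad F^\star/\beta\simeq\fil^\star_{\mathrm{Hdg}}\dR_{R/A}.
\]
Here $\beta$ denotes $\mu$ placed in filtration degree $1$. We call it \emph{multiplicative} if these data are given in $\Einf$-algebras. Its \emph{$q$-Hodge complex} is
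\[
\qHdg_{R/A}:=\colim\bigl(F^0\xrightarrow{\beta}F^1\xrightarrow{\beta}\dotsb\bigr)^\wedge_\mu .
\]
A \emph{$q$-Hodge filtration} \cite[Definition 3.2]{W} is a $q$-deformation together with identifications
\begin{itemize}
\item[$(c)$] of $(F^\star\otimes\Q)^\wedge_\mu$ with the combined Hodge and $\mu$-adic filtration on $(\dR_{R/A}\otimes\Q)[[\mu]]$;
\item[$(c_p)$] of $(F^\star)^\wedge_p[1/p]^\wedge_\mu$ with that on $(\dR_{R/A})^\wedge_p[1/p][[\mu]]$, for each prime $p$.
\end{itemize}
These must be compatible with each other, with reduction modulo $\beta$, and in degree $0$ with the comparison maps of \cite[Appendix A]{W}.
\end{numpar}

\begin{thm}[Wagner {\cite[Theorems 3.11 and 4.11]{W}}]\label{thm:W}\leavevmode
\begin{itemize}
\item[(a)] The $q$-Hodge complex of a $q$-Hodge filtration is, functorially and compatibly with products, the $\mu$-completion of a Habiro-complete object $\qHab_{R/A}$, the \emph{Habiro--Hodge complex}. Each $\qHab_{R/A}/(q^m-1)$ has an exhaustive ascending filtration whose graded pieces are the shifted derived $q$-de Rham--Witt forms $\Sigma^{-n}q\text{-}\mathbb W_m\dR^n_{R/A}$.
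\item[(b)] Smooth $A$-algebras $R$ in which all primes $p\leq\dim(R/A)$ are invertible have a functorial $q$-Hodge filtration.
\end{itemize}
\end{thm}

\begin{numpar}{Question.}
\emph{Which of the hypotheses of Theorem \ref{thm:W} are really needed?}
\end{numpar}

\subsection{Weaker hypotheses and a converse}

In \cite[Remark 1.8]{W}, condition $(c_p)$ is singled out as crucial and as apparently independent of the others. For multiplicative filtrations, both rational conditions can be dropped.

\begin{thm}[see Theorem \ref{thm:mult}]\label{thm:A}
Let $R$ be any animated $A$-algebra. Every multiplicative $q$-deformation for $R$ is canonically a $q$-Hodge filtration. Hence its $q$-Hodge complex descends to the Habiro ring as an $\Einf$-algebra, with all the properties in Theorem \ref{thm:W}(a).
\end{thm}

For quotients of $A$ we can say exactly when Habiro descent is possible. The answer is a system of congruences.

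\begin{defi}\label{def:dilog}
Let $B$ be a $p$-torsion free ring with a Frobenius lift $\phi$. A \emph{$2$-sequence} is a sequence $x_0,x_1,\dotsc$ in $B$ with
\[
x_k\equiv\phi(x_{k-1})\mod p^{2k}\qquad\text{for all }k\geq1 .
\]
An ideal $I\subseteq B$ is \emph{dilogarithmic} if every $x_0\in I$ extends to a $2$-sequence with all terms in $I$. An ideal of $A$ is dilogarithmic if this holds for $\phi=\psi^p$ at every prime $p$.
\end{defi}

The name comes from the $2$-functions of Schwarz--Vologodsky--Walcher \cite{SVW}. If a sum of dilogarithms $\sum_d\sum_k\psi^k(y_d)t^{dk}/k^2$ is written as $\sum_nx_nt^n/n^2$, then $(x_{p^k})_k$ is a $2$-sequence.

\begin{defi}\label{def:cyc}
Let $I\subseteq A$ be an ideal. An $A[q]$-module $T$ is \emph{cyclotomic} if, for every $m$, multiplication by $\Phi_m$ is injective on $T$, and $T/\Phi_m$ is torsion free and killed by $\psi^m(I)$. The \emph{cyclotomic envelope} of $I$ is the ring
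\[
\Env:=A\Bigl[q,\frac1{\Phi_m}\Bigm|m\geq1\Bigr]\ \cap\ (A\otimes\Q)\Bigl[q,\frac{\psi^m(I)}{\Phi_m}\Bigm|m\geq1\Bigr].
\]
\end{defi}

\begin{thm}[see \S\ref{subsec:global}]\label{thm:B}
Let $R=A/I$ be torsion free and suppose that $\mathrm L_{R/A}$ is a flat $R$-module in homological degree $1$. The following are equivalent.
\begin{itemize}
\item[(a)] $\qdR_{R/A}$ admits a $q$-Hodge filtration.
\item[(b)] There is a cyclotomic module $T$ with an $A$-linear map $R\to T/\mu$ that is injective modulo every prime.
\item[(c)] $I$ is dilogarithmic.
\end{itemize}
In this case the Habiro--Hodge complex of the canonical filtration \cite[Theorem 4.29]{W} is the Habiro completion of $\Env$. It satisfies (b), and it is initial among Habiro-complete cyclotomic $A[q]$-algebras.
\end{thm}

Condition (b) keeps only a small part of the structure of a Habiro--Hodge complex: it involves no ring structure, no filtration, and no $q$-de Rham complex. So the implication (b)$\Rightarrow$(a) is a strong converse to Habiro descent. Previously there were two sufficient conditions for (a), namely generation by a regular sequence of higher powers and the existence of a spherical $\mathbb E_1$-lift \cite[Theorem 4.22]{W}, proved in \cite{MW} and \cite{Wku}.

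\subsection{Existence and non-existence of \texorpdfstring{$q$}{q}-Hodge filtrations}

Definition \ref{def:dilog} has an intrinsic form. A \emph{dilogarithmic $A$-algebra at $p$} is a $p$-torsion free $A$-algebra $Y$ together with a $\delta$-$A$-subalgebra $\W$ of the $p$-typical Witt vectors $W(Y)$ such that
\[
0\longrightarrow\W\xrightarrow{\ pV\ }\W\longrightarrow Y\longrightarrow0
\]
is exact. Every Frobenius lift gives such a structure, but so do many rings that have no Frobenius lift.

\begin{thm}[see \S\ref{subsec:construction}]\label{thm:C}
Let $R$ be a torsion free $A$-algebra. Suppose that for each prime $p$ we are given a dilogarithmic $A$-algebra $Y_p$ and an $A$-algebra map $Y_p\to\widehat R_p$ such that $R/p$ is smooth over $Y_p/p$ of relative dimension $<p$. Then $R$ has a $q$-Hodge filtration, and hence a Habiro--Hodge complex, functorially in these data. If $Y_p/p\cong R/p$ for all $p$, both are $\Einf$-algebras.
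\end{thm}

The case $Y_p=A$ is Theorem \ref{thm:W}(b). Over $\Z$, the case $Y_p=\widehat R_p$ covers all the rings of \cite[Theorem 4.29]{W} (Example \ref{exm:qreg}). There are also new cases. For the total space of a smooth family over a smooth affine base, only the primes up to the \emph{fibre} dimension need to be inverted, after choosing Frobenius lifts on the completions of the base. Moreover, $R$ need not be a local complete intersection.

The bound on the relative dimension cannot be improved, already for $Y_p=A=\Z$.

\begin{thm}[see \S\ref{sec:optimal}]\label{thm:D}
For every $n$ and every prime $p\leq n$ there is a smooth projective scheme $X$ of relative dimension $n$ over some $\Z[1/\Delta]$ with $p\nmid\Delta$ such that $\qdR_{X/\Z}$ admits no $q$-Hodge filtration. This remains true after inverting all primes other than $p$. For $n=p$ odd, one can take the Calabi--Yau hypersurface
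\[
x_0^{p+2}+\dotsb+x_{p+1}^{p+2}+p\,x_0\dotsm x_{p+1}=0 .
\]
\end{thm}

The earlier non-existence result \cite[Lemma 3.3]{W} concerns functors on all smooth algebras and gives no bound on the dimension.

\begin{numpar}{Relation to earlier work.}
Pridham \cite{Pr} constructs $q$-Hodge complexes from Frobenius lifts, and obtains $q$-divided powers by applying $\lambda$-operations to $x/(q-1)$. Our Lemma \ref{lem:key} develops this idea for ideals that are not stable under Frobenius. The proof of Proposition \ref{prop:fibre} is a relative form of the truncation argument in \cite[\S4.1]{W}. The local computation behind Theorem \ref{thm:D} is that of \cite[Example 4.24]{W}. The resulting class has the same shape as Petrov's formula for the Sen operator in degree $p$ \cite{Pe}, and his examples suggested looking in dimension $p$.
\end{numpar}

\begin{numpar}{What is not proved here.}
We give no criterion for an arbitrary smooth scheme to have a $q$-Hodge filtration. Beyond Theorem \ref{thm:B}, we show that the congruences are necessary only for multiplicative filtrations that are compatible with an embedding (Proposition \ref{prop:embedded}). Theorem \ref{thm:D} excludes $q$-Hodge filtrations; it does not exclude other constructions over the Habiro ring.
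\end{numpar}

\subsection{Organisation of this paper}

Theorems \ref{thm:A}, \ref{thm:B}, \ref{thm:C} and \ref{thm:D} are proved in \S\S\ref{sec:mult}, \ref{sec:converse}, \ref{sec:functorial} and \ref{sec:optimal}, respectively. All four use the comparison map of \S\ref{subsec:iota}.

\begin{numpar}{Notation and conventions.}\label{par:not}
\begin{itemize}
\item[(a)] \textbf{Complexes.} We abbreviate $N_{R/A}:=\qdR_{R/A}$ and $D^\star_{R/A}:=\fil^\star_{\mathrm{Hdg}}\dR_{R/A}$, and often omit the indices. Quotients and tensor products of complexes are derived, \emph{static} means concentrated in degree $0$, and a hat denotes $p$-completion. We write $\gamma_n(x)=x^n/n!$.
\item[(b)] \textbf{Filtrations.} Descending filtrations are constant in degrees $\leq0$. By induction on the degree, a map of filtered $\mu^\star\Z[q]$-modules is an equivalence if it is one in degree $0$ and modulo $\beta$.
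\item[(c)] \textbf{Conjugate filtration.} For a $q$-deformation, the cofibre of $\beta\colon\gr^{n-1}F\to\gr^nF$ is $\gr^nD$. So $\qHdg/\mu\simeq\colim_n\gr^nF$ has an ascending filtration with graded pieces $\gr^nD$ \cite[3.8--3.9]{W}.
\item[(d)] \textbf{Colimits.} The functor $(B\to R)\mapsto D^\star_{R/B}$, from maps of animated rings to filtered $\Einf$-rings, preserves colimits: sifted ones by construction, and coproducts by the K\"unneth formula. In particular, $D^\star_{R/A}\otimes_{D^\star_{Y/A}}Y\simeq D^\star_{R/Y}$ for $A\to Y\to R$.
\end{itemize}
\end{numpar}

\section{Habiro descent for multiplicative \texorpdfstring{$q$}{q}-deformations}\label{sec:mult}

\subsection{Denominators in the rational comparison}\label{subsec:iota}

We'll first combine the comparison maps in $(c)$ and $(c_p)$ into a single integral map.

\begin{numpar}{A ring of power series.}\label{par:Xi}
For $i\geq0$, let $d_i$ be the positive integer with $v_p(d_i)=j+v_p(j!)$ for all $p$, where $j=\lfloor i/(p-1)\rfloor$. Put
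\[
\Xi:=\prod_{i\geq0}\Z\cdot\mu^i/d_i\subseteq\Q[[\mu]],
\]
filtered by the order of vanishing. Localised at $p$, each $\Xi/\Xi^r$ is spanned over $\Z_{(p)}[\mu]$ by the divided powers of $\nu:=\mu^{p-1}/p$. Hence $\Xi$ is a ring. We have
\[
[p]_q=p(u+\nu)\quad\text{with}\quad u\in1+\mu\Z[\mu],
\]
so $[p]_q$ is $p$ times a unit. The map $\phi(q)=q^p$ sends $\mu$ to $[p]_q\mu$ and $\gamma_j(\nu)$ to $[p]_q^{(p-1)j}\gamma_j(\nu)$. For $j\geq1$ these images are divisible by $p$, and so are $\mu^p$ and $\gamma_j(\nu)^p$. Thus $\phi$ is a Frobenius lift on $(\Xi/\Xi^r)_{(p)}$.

For a filtered complex $E$, let $E\cotimes\Xi:=\lim_rE\otimes\Xi/\Xi^r$. Its degree $n$ part is $\prod_iE^{n-i}\mu^i/d_i$. We put $C^\star:=D^\star\cotimes\Xi$. This is a filtered $\Einf$-algebra over $\mu^\star A[q]$ with an augmentation to $D^\star$.
\end{numpar}

\begin{lem}\label{lem:iota}
There is a natural map of $\Einf$-$A[q]$-algebras $\iota\colon N\to C^0$ over $D^0$ which induces the rational comparison maps of \cite[Appendix A]{W}. Its $p$-completion is defined over every $p$-torsion free $\delta$-ring and is natural in the base.
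\end{lem}

\begin{proof}
By left Kan extension, we may assume that $R$ is a polynomial algebra. Fix $p$. By \cite[\S16]{BS}, $\widehat N$ and $\widehat D^0$ are computed by functorial \v Cech--Alexander complexes with terms
\[
P[[\mu]]\{\phi(J)/[p]_q\}^\wedge_{(p,\mu)}\qquad\text{and}\qquad D_P(J)=P\{\phi(J)/p\}^\wedge_p .
\]
Here $P$ is a $p$-completely ind-smooth $\delta$-algebra with $P/J=\widehat R$. By \ref{par:Xi}, $D_P(J)\cotimes\Xi$ is a $(p,\mu)$-complete $p$-torsion free $\delta$-ring in which $[p]_q$ is $p$ times a unit. So it receives a unique $\delta$-$P[[\mu]]$-algebra map from the first ring. Totalising gives $\widehat N\to\widehat C^0$.

Modulo each $\mu^r$, the comparison of \cite[Lemma A.4]{W} is a continuous $P[q]$-algebra isomorphism between the rationalised terms, in the opposite direction. Since $P[1/p]$ is dense in $D_P(J)[1/p]$, our map induces its inverse. Now $N$ is by definition \cite[A.11--A.12]{W} the pullback of
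\[
\prod_p\widehat N\longrightarrow\Bigl(\prod_p\widehat D^0\Bigr)_\Q[[\mu]]\longleftarrow D^0_\Q[[\mu]].
\]
We have just factored the first arrow through $\prod_p\widehat C^0=(\prod_p\widehat D^0)\cotimes\Xi$. With this in place of $\prod_p\widehat N$, the pullback is $C^0$, by the arithmetic fracture square for $D^0$. This defines $\iota$.
\end{proof}

Call a complex $E$ \emph{negligible} if it is homologically bounded below and, for all $i$ and $p$, the group $\pi_i(E)_{(p)}$ is killed by a power of $p$. Then $E\otimes\Q\simeq0$ and $\widehat E[1/p]\simeq0$. Negligible complexes are closed under extensions, homotopy orbits, and tensor products with bounded below complexes.

\begin{lem}\label{lem:recognition}
Let $F$ be a $q$-deformation. Let $F\leftarrow U\to C$ be maps of filtered $\mu^\star A[q]$-modules over $D^\star$, given in degree $0$ by $N=N\xrightarrow{\iota}C^0$. Suppose that $U/\beta\to D$ has negligible cofibre in every filtration degree. Then $F$ is a $q$-Hodge filtration, functorially in these data. The same holds for $\Einf$-algebras.
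\end{lem}

\begin{proof}
Let $L$ be one of the functors $(-\otimes\Q)^\wedge_\mu$ and $(-)^\wedge_p[1/p]^\wedge_\mu$. Let $C_L$ be the corresponding combined filtration in $(c)$ or $(c_p)$. It receives a map from $C$. Both maps in $LF\leftarrow LU\to C_L$ are equivalences in degree $0$ and modulo $\beta$, so they are equivalences. This gives $(c)$ and $(c_p)$. All these equivalences are induced by one diagram over $D^\star$, naturally in $L$, which supplies the compatibilities.
\end{proof}

\subsection{The rational conditions are automatic}

\begin{numpar}{Adic filtrations.}
The functor $F\mapsto(F^0\to\gr^0F)$, from filtered $\Einf$-$\Z$-algebras to maps of $\Einf$-$\Z$-algebras, has a left adjoint $\Ad$. It satisfies
\[
\Ad(S\to R)^0\simeq S,\qquad\gr^n\Ad(S\to R)\simeq\Sym^n_R\bigl(\Sigma^{-1}\mathrm L^{\Einf}_{R/S}\bigr),
\]
where in this subsection $\Sym^n$ means homotopy orbits of the tensor power. See \cite[\S2]{An}, and \cite[\S5]{BM} for the augmented case. For a map $B\to R$ of animated rings, put $U_{R/B}:=\Ad(\dR_{R/B}\to R)$. The counit is a map $U_{R/B}\to D_{R/B}$.
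\end{numpar}

\begin{lem}\label{lem:negligible}
The cofibre of $U^n_{R/A}\to D^n_{R/A}$ is negligible for all $n$.
\end{lem}

\begin{proof}
The map is an equivalence for $n=0$, so it is enough to treat the graded pieces. Let $E_{R/B}$ be the cofibre on $\gr^1$.

We first consider $E_0:=E_{\Z/\Z[y]}$, where $y\mapsto0$. It is the cofibre of $\cot(\Z\langle y\rangle)\to\Z y$, where $\Z\langle y\rangle$ is the divided power algebra and $\cot(S):=\mathrm L^{\Einf}_{S/\Z}\otimes_S\Z$. The complex $\cot(\Z[y])$ is connective with $\pi_0=\Z y$. Its higher homotopy groups are finitely generated \cite[Theorem 7.4.3.18]{HA} and vanish rationally, so they are finite. Now
\[
\Z_{(p)}\langle y\rangle=\Z_{(p)}[y_0,y_1,\dotsc]/(py_k-y_{k-1}^p\mid k\geq1),\qquad y_0=y,
\]
is a quotient by a regular sequence. So its $\cot$ is the cofibre of a map between direct sums of copies of $\cot(\Z[y])_{(p)}$, which on $\pi_0$ sends the $k$th generator to $py_k$. Therefore $E_0$ is negligible.

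Both $U$ and $D$ preserve colimits of arrows. The arrow $\Z[x,x']\to\Z[x]$ is the pushout of two copies of $\mathrm{id}_{\Z[x]}$ along $\Z\to\Z[x]$. It is also the coproduct of $\mathrm{id}_{\Z[x]}$ and $\Z[y]\to\Z$. Hence $\Sigma E_{\Z[x]/\Z}\simeq\Z[x]\otimes E_0$. For a polynomial $A$-algebra $R$, it follows that $E_{R/A}$ is a direct sum of copies of $\Sigma^{-1}R\otimes E_0$. It is thus negligible, with bounds on connectivity and exponents that do not depend on $R$. By a simplicial resolution, $E_{R/A}$ is negligible for all $R$.

Consequently $\gr^nU\to\Sym^n_R(\gr^1D)$ has negligible cofibre. It remains to consider $\Sym^n_R(\gr^1D)\to\gr^nD$. For polynomial $R$, its cofibre is $(-n)$-connective and has homotopy groups killed by $n!$. We conclude by another simplicial resolution.
\end{proof}

\begin{thm}\label{thm:mult}
Every multiplicative $q$-deformation $F$ carries, functorially, the structure of an $\Einf$-algebra in $q$-Hodge filtrations.
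\end{thm}

\begin{proof}
Put $U:=\Ad(N\to R)\otimes_{\Ad(A[q]\to A)}\mu^\star A[q]$. Then $U^0\simeq N$. Since $\Ad$ preserves pushouts, $U/\beta\simeq U_{R/A}$. We have $\gr^0F\simeq R\simeq\gr^0C$, so the identity of $N$ and $\iota$ induce algebra maps $U\to F$ and $U\to C$. By the universal property, their composites to $D^\star$ are canonically identified. Now apply Lemmas \ref{lem:recognition} and \ref{lem:negligible}.
\end{proof}

Together with Theorem \ref{thm:W}(a), this proves Theorem \ref{thm:A}.

\section{A converse to Habiro descent}\label{sec:converse}

\subsection{Cyclotomic envelopes}

Fix a prime $p$, a $p$-torsion free $\delta$-ring $B$, and an ideal $I\subseteq B$.

\begin{numpar}{The $p$-typical envelope.}\label{par:env}
Let $K:=B[q,\Phi_{p^j}^{-1}\mid j\geq0]$. It is a $p$-torsion free $\delta$-ring with $\phi(q)=q^p$. Let $\Env_p\subseteq K$ be the subring of those $f$ such that
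\[
p^af\in B\bigl[q,\phi^j(I)/\Phi_{p^j}\bigm|j\geq0\bigr]\quad\text{for some }a .
\]
Call a $B[q]$-module $T$ \emph{$p$-cyclotomic} if, for every $j\geq0$, $\Phi_{p^j}$ is injective on $T$, and $T/\Phi_{p^j}$ is $p$-torsion free and killed by $\phi^j(I)$.

Such a module is an $\Env_p$-module in a unique way. Indeed, $T$ embeds in $T_K:=T\otimes_{B[q]}K$ and is stable under all $\phi^j(I)/\Phi_{p^j}$. Moreover, $T_K/T$ is a union of iterated extensions of the modules $T/\Phi_{p^j}$, so it is $p$-torsion free. In the same way, a cyclotomic module as in Definition \ref{def:cyc} is uniquely an $\Env$-module.
\end{numpar}

The next lemma will give both directions of the criterion.

\begin{lem}\label{lem:key}
Let $x_0,\dotsc,x_k\in I$ satisfy $x_j=\phi(x_{j-1})+p^{2j}y_j$ with $y_j\in B$. Define
\[
w_0:=x_0,\qquad w_j:=\phi(w_{j-1})+p^j[p^j]_q\,y_j\in B[q],\qquad e_j:=\frac{w_j}{q^{p^j}-1}\in K,
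\]
so that $w_j\equiv x_j\bmod\mu$.
\begin{itemize}
\item[(a)] There are $a_0,\dotsc,a_k\in\Env_p$ with $e_j=\sum_{i\leq j}p^ia_i^{p^{j-i}}$ for all $j\leq k$.
\item[(b)] We have $\phi(x_k)\in\mu\Env_p+p^{2k+2}\Env_p$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathfrak a_i:=(\Phi_{p^i},\phi^i(I))\subseteq B[q]$, so that $\phi(\mathfrak a_i)\subseteq\mathfrak a_{i+1}$. We have $w_j\in\mathfrak a_0$ because $x_j\in I$. The recursion then gives $w_j\in\mathfrak a_i$ for all $i\leq j$. By partial fractions, $1/(q^{p^j}-1)$ lies in $\sum_{i\leq j}\Phi_{p^i}^{-1}\Z[1/p,q]$. Hence $e_j\in\Env_p$. Since $\phi(w_k)\in\mathfrak a_i$ for $1\leq i\leq k+1$, the same argument shows
\begin{equation}\label{eq:pole}
\mu\phi(e_k)=\phi(w_k)/[p^{k+1}]_q\in\Env_p .
\end{equation}

By construction, $e_j=\phi(e_{j-1})+p^jy_j/\mu$. So by Dwork's lemma the $e_j$ are the ghost components of a Witt vector $(a_0,\dotsc,a_k)$ over $K$. Inductively $p^ja_j\in\Env_p$, and so $a_j\in\Env_p$. This proves (a).

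From $\phi(a_i)\equiv a_i^p\bmod pK$ we get
\[
\phi(e_k)=g+p^{k+1}h,\qquad g:=\sum_{i\leq k}p^ia_i^{p^{k+1-i}}\in\Env_p,\quad h\in K .
\]
By \eqref{eq:pole}, $p^{k+1}\mu h\in\Env_p$, and so $\mu h\in\Env_p$. Now reduce the identity
\[
\phi(w_k)=[p^{k+1}]_q\bigl(\mu g+p^{k+1}(\mu h)\bigr)
\]
modulo $\mu\Env_p$. It becomes $\phi(x_k)\equiv p^{2k+2}(\mu h)$, which proves (b).
\end{proof}

\begin{numpar}{Witt vectors and divided powers.}\label{par:PD}
We'll also use the following standard fact. Suppose that, in a $p$-torsion free $\Z_{(p)}$-algebra, the Witt vector $(b_0,b_1,\dotsc)$ has ghost components $(x,0,0,\dotsc)$. Then $b_k\in\Z_{(p)}^\times\cdot\gamma_{p^k}(x)$. Indeed, $b_k$ is a rational multiple of $x^{p^k}$, and by induction the term $i=k-1$ has strictly the smallest valuation in $p^kb_k=-\sum_{i<k}p^ib_i^{p^{k-i}}$. Up to a unit, every $\gamma_n(x)$ is a product of the $b_k$, according to the base $p$ expansion of $n$.
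\end{numpar}

\subsection{The criterion at one prime}

\begin{numpar}{Setup.}\label{par:setup}
Assume in addition that the Frobenius of $B/p$ is flat, that $R:=B/I$ is $p$-torsion free, and that $\mathrm L_{R/B}/p$ is a flat $R/p$-module in homological degree $1$. In this subsection, $N$, $D$ and $C$ are taken for $R/B$ and are $p$-completed. We need three facts.
\begin{itemize}
\item[($\alpha$)] $N$, $D^n$ and $\gr^nD$ are static and $p$-torsion free \cite[Lemma 4.18]{W}. As $\Phi_{p^j}$ is a power of $\mu$ modulo $p$, the same holds for $N/\Phi_{p^j}$.
\item[($\beta$)] The $B$-module $D^n/p$ is generated by products of divided powers of elements of $I$, of total degree $\geq n$. This is \cite[Proposition 8.12]{BMS}, after faithfully flat base change to the perfection of $B/p$.
\item[($\gamma$)] $\phi^j(I)\subseteq\Phi_{p^j}N$ for $j\geq1$. Indeed, $N$ is the prismatic cohomology of $(R\otimes_{B,\phi}B)[\zeta_p]$ over $(\widehat B[[\mu]],[p]_q)$ \cite[Theorem 16.18]{BS}. This gives the case $j=1$, and the Frobenius of $N$ gives the rest.
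\end{itemize}
By ($\alpha$) and \ref{par:not}(c), any $p$-complete $q$-deformation of $D^\star$ is a chain of submodules of $N$ with $p$-torsion free quotients. Let $\fil^nN:=\iota^{-1}(C^n)$. This is the filtration of \cite[Construction 4.21]{W}. It is multiplicative, each $N/\fil^nN$ is $p$-torsion free, and $\fil^1N=\ker(N\to\widehat R)$.
\end{numpar}

\begin{prop}\label{prop:local}
In the situation of \ref{par:setup}, the following are equivalent.
\begin{itemize}
\item[(i)] $\fil^\star N/\beta\to D^\star$ is an equivalence.
\item[(ii)] There is a $p$-complete $q$-deformation $F^\star\subseteq N$ with $IF^n\subseteq F^{n+1}$ for all $n$.
\item[(iii)] There is a $p$-cyclotomic module $T$ with a $B$-linear map $R\to T/\mu$ that is injective modulo $p$.
\item[(iv)] $I$ is dilogarithmic.
\end{itemize}
\end{prop}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). Let $T:=\bigcup_n\mu^{-n}F^n\subseteq N[1/\mu]$. Then $IT\subseteq\mu T$. By \ref{par:not}(c), $T/\mu$ is $p$-torsion free and contains $\widehat R$ with $p$-torsion free quotient. So $\mu$ is injective on $T/p$. Hence so is $\Phi_{p^j}$, and therefore $T/\Phi_{p^j}$ is $p$-torsion free. For $j\geq1$, $\mu$ divides $p$ modulo $\Phi_{p^j}$. Thus $T/\Phi_{p^j}$ embeds in $(N/\Phi_{p^j})[1/p]$, which is killed by $\phi^j(I)$ according to ($\gamma$).

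(iii)$\Rightarrow$(iv). Since $T/\mu$ is $p$-torsion free, $R\to T/\mu$ is injective modulo every power of $p$. Let $x_0,\dotsc,x_k\in I$ be the beginning of a $2$-sequence. By \ref{par:env} and Lemma \ref{lem:key}(b), $\phi(x_k)$ kills $T/(\mu,p^{2k+2})$. So it kills $R/p^{2k+2}$, that is, $\phi(x_k)\in I+p^{2k+2}B$. Hence the sequence can be continued inside $I$.

(iv)$\Rightarrow$(i). The map is degreewise injective \cite[Lemma 4.26]{W} and both sides are $p$-complete. By ($\beta$) and \ref{par:PD}, it is enough to lift a unit multiple of $\gamma_{p^k}(x)$ to $\fil^{p^k}N$ for all $x\in I$ and $k\geq0$. Extend $x$ to a $2$-sequence in $I$ and use the notation of Lemma \ref{lem:key}.

By ($\alpha$) and ($\gamma$), $N[1/\mu]$ is $p$-cyclotomic, so it is an $\Env_p$-algebra. The quotient $N[1/\mu]/N$ is built from copies of $D^0$, so it has neither $p$-torsion nor $[p^k]_q$-torsion. The element $z_k:=\mu e_k$ satisfies $[p^k]_qz_k=w_k\in N$, and therefore $z_k\in N$. Moreover, $p^kz_k\equiv x_k\bmod\mu$, so $z_k\in\fil^1N$. Put $b_k:=\mu^{p^k}a_k\in N[1/\mu]$. Then
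\[
\sum_{i\leq k}p^ib_i^{p^{k-i}}=\mu^{p^k-1}z_k\in\fil^{p^k}N .
\]
Inductively, $p^kb_k\in\fil^{p^k}N$, hence $b_k\in N$, and hence $b_k\in\fil^{p^k}N$. Modulo $\mu$, the Witt vector $(b_0,b_1,\dotsc)$ has ghost components $(x,0,0,\dotsc)$. We conclude by \ref{par:PD}.
\end{proof}

\begin{exm}\label{exm:powers}
For any ideal $J\subseteq B$ and $n\geq2$, the ideal $J^n$ is dilogarithmic, provided that $J$ is principal if $p=n=2$. To see this, let $I_k$ be the sum of the $p^aJ^b$ with $b\geq n$ and $a+b\geq n+2k$. It is enough to show $\phi(I_{k-1})\subseteq I_k+p^{2k}B$. We have
\[
\phi(p^aJ^b)\subseteq\sum_{i=0}^bp^{a+b-i}J^{pi}.
\]
If $pi<n$, then $i\leq n-2$, and the term lies in $p^{2k}B$. If $pi\geq n$, it lies in $I_k$ as soon as $(p-1)i\geq2$. This fails only for $p=n=2$ and $i=1$. In that case let $J=(x)$ and allow only even $b$ in $I_k$; the binomial coefficient $\binom b1$ supplies the missing factor $2$.
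\end{exm}

\begin{exm}
No finite number of the congruences is enough. Let $B=\Z_p[t]$ with $\phi(t)=t^p$, and let $a\in\Z_p$. Suppose that $(x_k)$ is a $2$-sequence in $I=(t-a)$ with $x_0=t-a$, and let $y_j$ be as in Lemma \ref{lem:key}. Evaluation at $a$ gives
\[
a^{p^k}-a=-\sum_{j=1}^kp^{2j}y_j\bigl(a^{p^{k-j}}\bigr).
\]
Subtracting consecutive equations shows inductively that $a^{p^k}\equiv a^{p^{k-1}}\bmod p^{2k}$. Conversely, if these congruences hold, one can take $x_k=t^{p^k}-a^{p^k}$. So $(t-a)$ is dilogarithmic if and only if $p^2\mid a$ or $a^{p-1}=1$. For odd $p$ and $a=1+p^r$, the sequence can be continued up to $x_{r-1}$ and no further.
\end{exm}

\subsection{The Habiro--Hodge complex of a quotient}\label{subsec:global}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The pair $(A,I)$ satisfies \ref{par:setup} at every prime, so Proposition \ref{prop:local} gives (b)$\Rightarrow$(c). If $F$ is a $q$-Hodge filtration, then $\widehat N/\widehat F^n$ is $p$-torsion free, and $(c_p)$ forces $\widehat F^n=\fil^n\widehat N$. This gives (a)$\Rightarrow$(c).

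Now assume (c). Then Proposition \ref{prop:local}(i) holds at every prime, so \cite[Theorem 4.29]{W} provides a multiplicative $q$-Hodge filtration. This proves (a). Write $M:=\qHdg_{R/A}$ and $H:=\qHab_{R/A}$. By \ref{par:not}(c), $M/\mu$ is an ordinary $R$-algebra with a multiplicative ascending filtration $\fil_\star$, whose associated graded is the flat $R$-algebra $\Gamma^*_R(I/I^2)$. By the construction of $H$ \cite[3.38, 3.42, 3.43]{W}, for every $d$ there is an equivalence of $\Einf$-$A[q]$-algebras
\begin{equation}\label{eq:chart}
H[1/d]^\wedge_{\Phi_d}\simeq\bigl(M\otimes_{A[q],\psi^d}A[1/d,q]\bigr)^\wedge_{\Phi_d},
\end{equation}
where $\psi^d(q)=q^d$. Thus $(H/\Phi_d)[1/d]\simeq M/\mu\otimes_{A,\psi^d}A[1/d,\zeta_d]$ is static, torsion free, and killed by $\psi^d(I)$.

\emph{Step 1: the map $\Env\to H$.} If $m=p^ad$ with $p\nmid d$, then $\Phi_m$ is a power of $\Phi_d$ modulo $p$. So $H/\Phi_m$ is static modulo every prime, and also rationally. It follows that $\pi_i(H/\Phi_m)$ vanishes for $i>0$ and is torsion free for $i=0$. By Habiro-completeness, $H$ is coconnective. Furthermore, $\Phi_m$ is injective on $\pi_0H$, and $\pi_0(H)/\Phi_m$ embeds in $(H/\Phi_m)\otimes\Q$. So $\pi_0H$ is cyclotomic, and \ref{par:env} gives algebra maps $\Env\to\pi_0H\to H$.

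We claim that $\Env/\Phi_m\to H/\Phi_m$ is an equivalence for all $m$. This can be checked rationally and modulo each prime. It is therefore enough to show that
\begin{equation}\label{eq:compare}
\Env_{(p)}/\Phi_d\longrightarrow H_{(p)}/\Phi_d=M/\mu\otimes_{A,\psi^d}A_{(p)}[\zeta_d]
\end{equation}
is bijective whenever $p\nmid d$.

\emph{Step 2: injectivity.} The definition of $\Env$ shows that $\Env/\Phi_d$ is torsion free, so we may rationalise. The polynomials $\Phi_m$ with $m\neq d$ then become units. Hence $x\mapsto\psi^d(x)/(q^d-1)$ defines a surjection
\[
\Sym_R(I/I^2)\otimes_{A,\psi^d}(A\otimes\Q)[\zeta_d]\longrightarrow(\Env/\Phi_d)\otimes\Q .
\]
Its composite with \eqref{eq:compare} is a base change of the map $\Sym_R(I/I^2)\to M/\mu$ given by $x\mapsto x/\mu$. On graded pieces this is the canonical map $\Sym^*\to\Gamma^*$, which is a rational isomorphism. So \eqref{eq:compare} is injective.

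\emph{Step 3: surjectivity.} First let $d=1$. Extend $x\in I$ to a $2$-sequence in $I$ and apply Lemma \ref{lem:key}. In $M/\mu$ we have $p^ke_k=w_k/\mu\in\fil_1$, and so $e_k\in\fil_1$. Inductively, $a_k\in\fil_{p^k}$, and the classes of the $a_k$ in $\Gamma^{p^k}_R(I/I^2)$ form a Witt vector with ghost components $(x,0,0,\dotsc)$. By \ref{par:PD}, these classes generate the associated graded $p$-locally. Hence already $(\Env_p)_{(p)}\to(M/\mu)_{(p)}$ is surjective.

For general $d$, we have $\Phi_{p^j}(q^d)=\prod_{e\mid d}\Phi_{p^je}(q)$. The factors with $e\neq d$ are units in $\Z_{(p)}[\zeta_d]$. Let $\Env'$ be obtained from $\Env_{(p)}$ by inverting them, so that $\Env'/\Phi_d=\Env_{(p)}/\Phi_d$. Then $\psi^d$ maps $\Env_p$ into $\Env'$. We obtain two maps $\Env_p\to(H_{(p)})^\wedge_{\Phi_d}$, one through $\Env'$ and one through $M$ and \eqref{eq:chart}. They agree on $A[q]$, and all cyclotomic polynomials are non-zerodivisors in the target, so they are equal. By the case $d=1$, the image of \eqref{eq:compare} therefore contains $M/\mu\otimes1$. Hence \eqref{eq:compare} is surjective.

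This proves the claim, so $H$ is the Habiro completion of $\Env$. In particular, $H$ is static and cyclotomic. Together with $R=\fil_0\subseteq H/\mu$, it satisfies (b). The universal property follows from \ref{par:env}.
\end{proof}

\section{Functorial \texorpdfstring{$q$}{q}-Hodge filtrations in arbitrary dimension}\label{sec:functorial}

\subsection{Dilogarithmic algebras}

Fix a prime $p$. A morphism $(Y,\W)\to(Y',\W')$ of dilogarithmic $A$-algebras is an $A$-algebra map that carries $\W$ into $\W'$. We describe Witt vectors by their ghost components, so that
\[
pV(x_0,x_1,\dotsc)=(0,p^2x_0,p^2x_1,\dotsc).
\]
For a $p$-torsion free $\delta$-$A$-algebra $B$, let $S(B)\subseteq W(B)$ be the ring of $2$-sequences. It contains $B$ via $b\mapsto(\phi^k(b))_k$. Let $S^{\mathrm{fin}}(B)$ be the subring of those with $x_k=\phi(x_{k-1})$ for $k\gg0$.

\begin{lem}\label{lem:dilog}\leavevmode
\begin{itemize}
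\item[(a)] $S(B)$ and $S^{\mathrm{fin}}(B)$ are dilogarithmic structures on $B$. The free $\delta$-$A$-algebra on a set, equipped with $S^{\mathrm{fin}}$, defines a left adjoint to the set-valued functor $(Y,\W)\mapsto\W$.
\item[(b)] If $I\subseteq B$ is dilogarithmic and $B/I$ is $p$-torsion free, then the image of $S(B)$ is a dilogarithmic structure on $B/I$.
\item[(c)] If $(Y,\W)$ is dilogarithmic and $B\to\W$ is a $\delta$-map such that $B\to Y$ is surjective, then $I:=\ker(B\to Y)$ is dilogarithmic.
\end{itemize}
\end{lem}

\begin{proof}
(a) For a $2$-sequence $x$ we have $\delta(x)_k=(x_{k+1}-x_k^p)/p$. This is again a $2$-sequence, because $x_{k+1}\equiv\phi(x_k)$ and $x_k^p\equiv\phi(x_{k-1})^p$ modulo $p^{2k+1}$. The $2$-sequences with $x_0=0$ are exactly those in $pV(S(B))$. Both statements also hold for $S^{\mathrm{fin}}$, and by induction $S^{\mathrm{fin}}(B)=\sum_j(pV)^jB$. So morphisms $(B,S^{\mathrm{fin}}(B))\to(Y,\W)$ are the same as $\delta$-$A$-algebra maps $B\to\W$.

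(b) If $x\in S(B)$ has $x_0\in I$, subtract a $2$-sequence in $I$ with the same initial term. The difference lies in $pV(S(B))$ and has the same image in $W(B/I)$.

(c) The image of $x\in I$ lies in $pV(\W)$, and $\W=\mathrm{im}(B)+pV(\W)$. So there are $y_1,y_2,\dotsc\in B$ with $x\equiv\sum_{j=1}^k(pV)^jy_j$ modulo $(pV)^{k+1}\W$ for all $k$. Taking $k$th ghost components shows that the $2$-sequence $x_k:=\phi^k(x)-\sum_{j=1}^kp^{2j}\phi^{k-j}(y_j)$ lies in $I$.
\end{proof}

\begin{exm}\label{exm:qreg}
The quotients $B/J^n$ of Example \ref{exm:powers} are dilogarithmic when they are $p$-torsion free. Next, let $A=\Z$ and let $R$ be one of the rings of \cite[Theorem 4.29]{W}. Then $\widehat R_p$ is a quotient of the perfect $\delta$-ring $B=W((R/p)^\flat)$, and its $p$-completed ($q$-)de Rham complexes over $\Z$ and over $B$ agree. By Proposition \ref{prop:local} and Lemma \ref{lem:dilog}(b), $\widehat R_p$ is dilogarithmic, functorially in $R$.
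\end{exm}

\subsection{Construction of the filtration}\label{subsec:construction}

By an \emph{admissible filtration} for $R$ at $p$ we mean a $p$-complete filtered $\mu^\star A[q]$-module $F$ with $F^0\simeq\widehat N_{R/A}$, together with a map $F\to\widehat C_{R/A}$ extending $\iota$, such that $F/\beta\to\widehat D_{R/A}$ is an equivalence.

\begin{prop}\label{prop:FY}
Every dilogarithmic $A$-algebra $Y$ has a functorial admissible filtration $F_Y$, which is an $\Einf$-algebra over $\mu^\star A[q]$, compatibly with its map to $\widehat C_{Y/A}$.
\end{prop}

\begin{proof}
Suppose first that $Y$ is a polynomial $A$-algebra, in any number of variables. Let $P$ be the free $\delta$-$A$-algebra on the set $\W$. It is a polynomial $A$-algebra \cite[Lemma 2.11]{BS}. Let $P^\bullet$ be the \v Cech nerve of $A\to P$. Each $P^n$ has a $\delta$-map to $\W$, and the surjection $P^n\to Y$ satisfies \ref{par:setup}. Its kernel is dilogarithmic by Lemma \ref{lem:dilog}(c). Moreover,
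\[
\widehat D^\star_{Y/A}\simeq\Tot\widehat D^\star_{Y/P^\bullet}.
\]
Indeed, a section of $P\to Y$ makes the \v Cech nerves of $P$ and $Y$ homotopy equivalent over $Y$, so we may replace $P$ by $Y$. Working modulo $p$, a filtered colimit reduces us to finitely many variables. The statement is then the \v Cech--Alexander computation of filtered de Rham cohomology by PD-envelopes (\cite[\S2]{BdJ}, \cite[Theorem 7.2]{BO}).

The same descent statement follows for $\widehat C$, and for $\widehat N$ by reduction modulo $\mu$. By Proposition \ref{prop:local}, $F_Y:=\Tot\fil^\star\widehat N_{Y/P^\bullet}$ is therefore admissible.

For general $Y$, let $(Y_\bullet,\W_\bullet)\to(Y,\W)$ be the bar resolution for the adjunction of Lemma \ref{lem:dilog}(a). As a map of simplicial sets, $\W_\bullet\to\W$ is a homotopy equivalence. Passing to the cokernels of the injective maps $pV$, we see that $Y_\bullet\to Y$ is a resolution by polynomial algebras. So the $(p,\mu)$-completed geometric realisation of $F_{Y_\bullet}$ is admissible for $Y$. For polynomial $Y$ it agrees with the previous construction, by \ref{par:not}(b).
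\end{proof}

\begin{prop}\label{prop:fibre}
Let $Y$ be dilogarithmic and let $Y\to R$ be a map to a $p$-torsion free $A$-algebra such that $R/p$ is smooth over $Y/p$ of relative dimension $<p$. Then $R$ has an admissible filtration, functorially in $Y\to R$.
\end{prop}

\begin{proof}
In this proof everything is $(p,\mu)$-completed. Form the derived pullback
\[
G^\star:=N_{R/A}\times_{C^0_{R/A}}C^\star_{R/A}.
\]
It is a filtered $F_Y$-algebra. Since $p\nmid d_i$ for $i\leq p-2$, we have $G^0/G^n\simeq\bigoplus_{i<n}(D^0/D^{n-i})\mu^i$ for $n<p$. Thus $G/\beta\to D_{R/A}$ is an equivalence in degrees $<p$.

Let $F_Y(i)$ be the free filtered $F_Y$-module on a generator of degree $i$. Consider the subcategory of filtered $F_Y$-modules generated by $F_Y(0),\dotsc,F_Y(p-1)$ under colimits and desuspensions. Its inclusion has a right adjoint. Let $F\to G$ be the counit at $G$. It is an equivalence in degrees $<p$, because $F_Y(i)$ corepresents the degree $i$ part. Base change along $F_Y\to F_{Y'}$ preserves these subcategories, so $F\to G\to C_{R/A}$ is functorial in $Y\to R$.

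It remains to show that the cofibre $Q$ of $F/\beta\to D_{R/A}$ vanishes. It is a filtered $D_{Y/A}$-module that vanishes in degrees $<p$. Put $Q':=Q\otimes_{D_{Y/A}}Y$. The base change of $F/\beta$ is built from $Y(0),\dotsc,Y(p-1)$. That of $D_{R/A}$ is $D_{R/Y}$ by \ref{par:not}(d), and modulo $p$ this is the usual filtered de Rham complex \cite[Corollary 3.10]{Bh}. Both vanish in degrees $\geq p$, and hence so does $Q'$.

Suppose that $n\geq p$ is minimal with $Q^n\not\simeq0$. Then $\gr Q$ vanishes in degrees $<n-1$, and $\gr^{n-1}Q\simeq\Sigma Q^n$. Since $\gr D_{Y/A}$ is non-negatively graded with degree $0$ part $Y$, the map $Q\to Q'$ is an equivalence on $\gr^i$ for $i\leq n-1$. Also, both vanish in degree $0$. So $Q^n\simeq Q'^n\simeq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $F_p$ be the admissible filtration attached to $Y_p\to\widehat R_p$. Define $F$ as the pullback of
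\[
\prod_pF_p\longrightarrow\Bigl(\prod_p\widehat D^\star\Bigr)_\Q\cotimes\Xi\longleftarrow D^\star_\Q\cotimes\Xi .
\]
In degree $0$ this is the square defining $N$ \cite[A.14]{W}. Modulo $\beta$ it is the arithmetic fracture square for $D^\star$. So $F$ is a $q$-deformation. Replacing $F_p$ by $\widehat C$ gives the pullback $C$, so we have a map $F\to C$. Now Lemma \ref{lem:recognition} applies with $U=F$.

If $Y_p/p\cong R/p$, then $F_{Y_p}\to F_p$ is an equivalence by \ref{par:not}(b). When this holds for all $p$, the whole construction takes place in $\Einf$-algebras.
\end{proof}

For embedded complete intersections, the congruences are also necessary.

\begin{prop}\label{prop:embedded}
Let $B$ be a polynomial $A$-algebra with a $\delta$-structure over $A$, and let $R=B/I$ satisfy \ref{par:setup}. Let $F_B$ be the filtration of $(B,S^{\mathrm{fin}}(B))$. Then $I$ is dilogarithmic if and only if $B\to R$ lifts to a map $F_B\to F$ of $p$-complete multiplicative $q$-deformations relative to $A$.
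\end{prop}

\begin{proof}
If $I$ is dilogarithmic, use Lemma \ref{lem:dilog}(b) and Proposition \ref{prop:FY}. For the converse, note that in the construction of $F_B$ we may replace $P$ by $B$: both map to $P\otimes_AB$, and the induced maps of admissible filtrations are equivalences. This gives a map $F_B\to\fil^\star\widehat N_{B/B}=\mu^\star\widehat B[[\mu]]$. By \ref{par:not}(d), the completed base change of $F$ along it is a multiplicative $q$-deformation for $R$ relative to $B$. It satisfies Proposition \ref{prop:local}(ii).
\end{proof}

\section{The dimension bound is optimal}\label{sec:optimal}

A $q$-Hodge filtration on a scheme $X$ means a functorial choice of $q$-Hodge filtrations on its affine opens. Fix a prime $p$. In this section all complexes are $p$-completed, and a subscript $0$ denotes reduction modulo $p$.

\subsection{An obstruction in degree \texorpdfstring{$p$}{p}}

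For an algebra $R$ over a $p$-torsion free $\delta$-ring $B$, define
\[
\theta\colon N_{R/B}\xrightarrow{\ \iota\ }D^0\cotimes\Xi\longrightarrow\widehat R\cotimes\Xi\longrightarrow\widehat R,
\]
where the last map takes the coefficient of $\nu=\mu^{p-1}/p$. It is $B$-linear and natural in $B\to R$.

\begin{lem}\label{lem:lift}
Let $X$ be smooth and projective over $\Z_{(p)}$ with torsion free Hodge cohomology. Suppose that $X$ has a $q$-Hodge filtration. Then the de Rham class of every closed global $p$-form $\omega$ lifts to some $\widetilde\omega\in\mathrm H^p(X,N_{X/\Z})$ with $\theta(\widetilde\omega)=0$.
\end{lem}

\begin{proof}
Let $F$ be the filtration, put $K^n:=\mathrm R\Gamma(X,F^n)$, and let $b$ be the sum of the Hodge numbers of $X$. Factoring $\mu$ as $F^n\to F^{n-1}\xrightarrow{\beta}F^n$ gives a cofibre sequence $\gr^{n-1}F\to F^n/\mu\to D^n$. So $F^n/\mu$ is an iterated extension in which each $\Sigma^{-j}\Omega^j_X$ occurs once. Hence $K^n$ is represented by a complex of free $\Z_p[[\mu]]$-modules of total rank $\leq b$.

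On the other hand, $K^n[1/\mu]\simeq K^0[1/\mu]$, and by the rational comparison its cohomology has generic rank $b$. So the differentials vanish and $\mathrm H^*(K^n)$ is free. It follows that $\beta\colon\mathrm H^*(K^{p-1})\to\mathrm H^*(K^p)$ is injective, and therefore $\mathrm H^p(K^p)\to\mathrm H^p(X,D^p)$ is surjective.

Lift $\omega$ to $\mathrm H^p(K^p)$ and let $\widetilde\omega$ be the image in $\mathrm H^p(K^0)$. By $(c_p)$, the coefficient of $\mu^{p-1}$ in $\iota(\widetilde\omega)$ comes rationally from $D^1$. So $\theta(\widetilde\omega)\in\mathrm H^p(X,\Oo_X)\otimes\Z_p$ is torsion, and hence zero.
\end{proof}

Now let $X\subseteq\PP:=\PP^{p+1}_{\Z_{(p)}}$ be a smooth hypersurface, defined by a form $f$ of degree $d$. We use the Frobenius lift $\phi(x_i)=x_i^p$, so that $\delta(f)=(\phi(f)-f^p)/p$ is a form of degree $pd$. The $p$th Hodge-graded piece of $\dR_{X_0/\mathbb F_p}\to\dR_{X_0/\PP_0}$ induces a map
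\[
\kappa\colon\mathrm H^0(X_0,\Omega^p)\longrightarrow\mathrm H^p\bigl(X_0,\Oo(-pd)\bigr).
\]

\begin{lem}\label{lem:theta}
Let $\omega\in\mathrm H^0(X,\Omega^p)$, and suppose that $\omega_0$ is killed by the Cartier operator. Then every lift $\widetilde\omega\in\mathrm H^p(X,N_{X/\Z})$ of its de Rham class satisfies
\[
\theta(\widetilde\omega)=\delta(f)\cdot\kappa(\omega_0)\quad\text{in }\mathrm H^p(X_0,\Oo).
\]
\end{lem}

\begin{proof}
We work with the standard affine cover of $\PP$. By naturality, $\theta$ factors through the static sheaf $N_{X/\PP}$. Since $\mu^{p-1}=p\nu$ and $p\nmid d_i$ for $i\leq p-2$, the reduction of $\theta$ kills $\mu N_{X/\PP}$, as well as all products of two elements of $\fil^1N_{X/\PP}$. So it induces a linear map $\bar\theta\colon\dR_{X_0/\PP_0}\to\Oo_{X_0}$. The source is the PD-envelope
\[
\dR_{X_0/\PP_0}=\bigoplus_{k\geq0}\Oo_{\PP_0}/(f^p)\cdot\gamma_{pk}(f).
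\]
Its $p$th Hodge filtration step is the sum over $k\geq1$, and its $r$th conjugate filtration step is the sum over $k\leq r$; see \cite[\S3.3]{Bh} and \cite[Proposition 8.12]{BMS}.

By the assumption on the Cartier operator, the class of $\omega_0$ comes from $\tau^{\leq p-1}\Omega^*_{X_0}$. Both filtrations are natural in the base. So the image of $\omega_0$ in $\mathrm H^p(X_0,\dR_{X_0/\PP_0})$ has components only for $1\leq k\leq p-1$. For $2\leq k\leq p-1$, $\gamma_{pk}(f)$ is a unit multiple of $\gamma_p(f)^k$, so $\bar\theta$ kills these summands. The component $k=1$ reduces to $\kappa(\omega_0)$ modulo $f$.

It remains to show $\bar\theta(\gamma_p(f))=\delta(f)$. The element $\phi(f)/[p]_q-\delta(f)$ of $N_{X/\PP}$ lifts $f^p/p$. With notation as in \ref{par:Xi}, its image in $\widehat\Oo_X\cotimes\Xi$ is $\delta(f)\bigl((u+\nu)^{-1}-1\bigr)$. Modulo $p$, the coefficient of $\nu$ is $-\delta(f)$. We conclude using $(p-1)!\equiv-1$.
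\end{proof}

\subsection{Explicit hypersurfaces}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Choose $d$ and monomials $g,h,h'$ as follows:
\[
\begin{array}{lllll}
p\text{ odd:}& d=p+2,& g=x_0\dotsm x_{p+1},& h=1,& h'=1;\\
p=2\text{:}& d=7,& g=x_0^2x_1^2x_2^2x_3,& h=x_3^3,& h'=x_0x_1x_2.
\end{array}
\]
In both cases $p\nmid d$, the monomials $h$ and $h'$ have degree $d-p-2$, and
\begin{equation}\label{eq:socle}
hh'g^p=(x_0\dotsm x_{p+1})^{d-2}.
\end{equation}
Let $X$ be defined by $f:=\sum_ix_i^d+pg$. Its reduction is a Fermat hypersurface, so $X$ is smooth over some $\Z[1/\Delta]$ with $p\nmid\Delta$. Its Hodge cohomology is torsion free \cite[Th\'eor\`eme 1.5]{De}. Since $\delta(\sum_ix_i^d)$ is a polynomial in the $x_i^d$,
\begin{equation}\label{eq:delta}
\delta(f)\equiv g^p\mod\bigl(p,x_0^{d-1},\dotsc,x_{p+1}^{d-1}\bigr).
\end{equation}

For a form $s$, let $\omega_s$ be the residue of $(s/f)\sum_i(-1)^ix_i\,dx_0\dotsm\widehat{dx_i}\dotsm dx_{p+1}$. It is a section of $\Omega_X^p(\deg s-d+p+2)$. Take $\omega:=\omega_h$. The Cartier operator sees only those monomials of $hf_0^{p-1}$ in which all exponents are $\equiv-1\bmod p$. There are none, as each monomial involves at most $p$ of the $p+2$ variables. So Lemma \ref{lem:theta} applies. We'll show that $\delta(f)\kappa(\omega_0)\neq0$.

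Up to a non-zero scalar, $\kappa$ is the connecting map of the Koszul resolution given by wedging with $df$:
\[
0\to\Oo_{X_0}(-pd)\to\Omega^1_{\PP_0}|_{X_0}(-(p-1)d)\to\dotsb\to\Omega^p_{\PP_0}|_{X_0}\to\Omega^p_{X_0}\to0 .
\]
By Bott's formula, $\mathrm H^j(\PP_0,\Omega^{p-j}(-jd))$ and $\mathrm H^{j+1}(\PP_0,\Omega^{p-j}(-(j+1)d))$ vanish for $0\leq j<p$. Hence so does $\mathrm H^j(X_0,\Omega^{p-j}_{\PP_0}|_{X_0}(-jd))$, and $\kappa$ is injective. Also, $\kappa(\omega_0)$ is killed by $df$. By the Euler sequence, it is then killed by each $x_i^{d-1}$.

By Serre duality, $\ell(s):=\mathrm{tr}(\kappa(\omega_0)\cup\omega_s)$ is therefore a non-zero functional on forms of degree $(p+1)d-p-2$, and it vanishes on the ideal $(x_i^{d-1})_i$. The group that rescales the coordinates by $d$th roots of unity fixes $f_0$, and both $\kappa$ and the trace are equivariant. It acts on $\omega_s$ through the character of $sx_0\dotsm x_{p+1}$. So if $s$ is a monomial with $\ell(s)\neq0$, then all exponents of $hs$ are $\equiv-2\bmod d$. They are also at most $2d-4$, so they all equal $d-2$. By \eqref{eq:socle}, this forces $s=h'g^p$. Hence $\ell(h'g^p)\neq0$, and \eqref{eq:delta} gives
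\[
\mathrm{tr}\bigl(\delta(f)\kappa(\omega_0)\cup\omega_{h'}\bigr)=\ell(h'g^p)\neq0 .
\]
By Lemma \ref{lem:theta}, $\theta(\widetilde\omega)\neq0$ for every lift $\widetilde\omega$ of $\omega$.

Finally, let $n\geq p$ and suppose that $X\times\PP^{n-p}$ has a $q$-Hodge filtration over $\Z_{(p)}$. Apply Lemma \ref{lem:lift} to the pullback of $\omega$, and restrict the resulting class along a section $X\to X\times\PP^{n-p}$. This gives a lift of $\omega$ with $\theta(\widetilde\omega)=0$, a contradiction.
\end{proof}

\end{document}
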